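\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title{Near-Optimal Kernels for Paw-Free Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\bigO}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\pawedit}{\textsc{Paw-free Editing}}
\newcommand{\pawdel}{\textsc{Paw-free Deletion}}
\newcommand{\collapse}{\ensuremath{\mathsf{coNP}\subseteq\mathsf{NP/poly}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vc}{vc}

\begin{document}
\maketitle

\begin{abstract}
In \pawedit\ we must decide whether changing at most $k$ adjacencies of a graph can leave it
without an induced paw. Eiben, Lochet and Saurabh gave a kernel with $\bigO{k^6}$ vertices.
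We give a kernel with $\bigO{k^{3/2}}$ vertices and $\bigO{k^2}$ edges that does not increase the
parameter. From it we derive a second kernel with only $k^{1+o(1)}$ vertices, whose parameter is
at most $k^{2+o(1)}$. Unless \collapse, no kernel has $\bigO{k^{2-\eps}}$ edges or
$\bigO{k^{1-\eps}}$ vertices for any $\eps>0$, so the optimal exponent is determined for both
measures. The same results hold for \pawdel.
\end{abstract}

\section{Introduction}

Fix a graph $H$. In \textsc{$H$-free Editing} the input is a graph $G$ and an integer $k$, and the
task is to reach a graph with no induced $H$ by adding and deleting at most $k$ edges in total. The
\textsc{Deletion} and \textsc{Addition} variants allow only one of the two operations. These
problems are fixed-parameter tractable~\cite{Cai96}, but polynomial kernels for them are scarce.
Kratsch and Wahlstr\"om~\cite{KW13} found the first $H$ for which such a kernel would imply
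\collapse, and large families of examples followed~\cite{GHPP13,CC15,MS22}.

One of the few positive cases is the \emph{paw}, a triangle with a pendant edge. Eiben, Lochet and
Saurabh~\cite{ELS} obtained a kernel with $\bigO{k^6}$ vertices for \pawedit. The arXiv version of
their paper also gives $\bigO{k^3}$ vertices for deletion and for addition. Independently, Cao, Ke
and Yuan~\cite{CKY20} obtained $\bigO{k^4}$ vertices for deletion and $38k$ vertices for addition.
We know of no later improvement for editing or deletion, and of no earlier lower bound on the
exponent.

Table~\ref{table} lists our results. The first kernel is a subgraph of the input with some leaves
attached, and its number of edges has the optimal exponent. The second re-encodes the first, and
its number of vertices has the optimal exponent. The re-encoding increases the parameter, as the
standard definition of a kernel, also used in~\cite{ELS}, permits. We do not obtain $\bigO{k}$
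vertices, and if the parameter must not grow, our bound is $\bigO{k^{3/2}}$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
\hline
 & vertices & edges & new parameter\\
\hline
editing~\cite{ELS} & $\bigO{k^6}$ & & at most $k$\\
deletion~\cite{ELS} & $\bigO{k^3}$ & & at most $k$\\
\hline
Theorem~\ref{th:main} & $\bigO{k^{3/2}}$ & $\bigO{k^2}$ & at most $k$\\
Theorem~\ref{th:linear} & $k\cdot 2^{\bigO{\sqrt{\log k}}}$ & $k^{2+o(1)}$ & $k^2\log^{\bigO{1}}k$\\
\hline
ruled out by Theorem~\ref{th:lower} & $\bigO{k^{1-\eps}}$ & $\bigO{k^{2-\eps}}$ & arbitrary\\
\hline
\end{tabular}
\caption{Kernels for paw-free modification. The last three rows apply to both editing and deletion.}
\label{table}
\end{table}

\subsection{Overview of the Algorithm}

As in~\cite{ELS,CKY20}, we rely on Olariu's theorem that the components of a paw-free graph are
triangle-free or complete multipartite. In Section~\ref{sec:rules} we adapt the reduction rules
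of~\cite{ELS}, replacing the budget $k$ by a local budget. Afterwards, only $\bigO{k}$ vertices can
end up in components with a triangle.

Next we compute a set $X$ that contains all these vertices for some optimal solution. The marking
in~\cite{ELS} goes through the distance layers around a packing of paws and loses a factor $k$ per
layer. We instead grow $X$ by minimum cuts, paying for every increase of its boundary. We do this
once to bound the edges (Section~\ref{sec:edges}) and once to bound the vertices
(Section~\ref{sec:vertices}). Cuts were used to kernelize \textsc{Cluster Editing} by Cao and
Chen~\cite{CC12}. Outside $X$ we use a crown argument, as in the linear kernels for destroying
triangles by edge deletions~\cite{BKM09,SX23}.

For the second kernel we express the reduced instance as a sparse \textsc{Vertex Cover} instance of
size $k^{2+o(1)}$, whose vertices we then represent by \emph{edges} of a graph on $k^{1+o(1)}$
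vertices. This combines the constructions of Behrend~\cite{Beh46} and of Ruzsa and
Szemer\'edi~\cite{RS78} with Bene\v{s} routing~\cite{Ben65}. Dell and van Melkebeek~\cite{DvM14}
used packings of a similar kind to prove lower bounds.

\section{Preliminaries}

A \emph{kernel} is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance
$(G',k')$ of the same problem, with $|G'|+k'$ bounded by a function of $k$. We write $\vc(G)$ for
the vertex cover number, $\tau(G)$ for the least number of edges meeting all triangles, and
$e_G(C)$ for the number of edges of $G[C]$. For a function $g$ on vertices,
$g(W)=\sum_{v\in W}g(v)$. A complete multipartite graph may have any number of parts.

\begin{theorem}[Olariu~\cite{Ola88}]
The paw-free graphs are exactly the disjoint unions of triangle-free graphs and complete
multipartite graphs.
\end{theorem}

We treat editing and deletion together. A \emph{solution} for $G$ is a paw-free graph $H$ on
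$V(G)$; in the deletion problem it must be a subgraph of $G$. Its \emph{edits} are the pairs in
$E(G)\Delta E(H)$, and its \emph{cost} is their number. The minimum cost is $\opt(G)$. The edges of
$H$ are either \emph{kept} (they belong to $G$) or \emph{added}. A \emph{cluster} is the vertex set
of a component of $H$ that contains a triangle. Given $H$, we always write $U$ for the union of the
clusters and $T$ for $V(G)\setminus U$. If $H$ is optimal, then $H[T]$ has no added edge. We call
$H$ \emph{canonical} if it is optimal and, subject to this, $|U|$ is minimum.

The following lemma lets us discard most of a graph once we know where its clusters lie.

\begin{lemma}\label{lem:pin}
Let $X\subseteq V(G)$. Let $G_0$ be a subgraph of $G$ that contains $X$ and all edges incident with
$X$, and satisfies $\tau(G_0-Y)=\tau(G-Y)$ for all $Y\subseteq X$. Let $F\subseteq E(G_0)$ meet all
triangles of $G_0-X$. Obtain $G'$ from $G_0$ by attaching to each $v\notin X$ one new leaf for every
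edge at $v$ that lies in $F$ or goes to $X$. Then $\opt(G)\le\opt(G')$, with equality if some
optimal solution for $G$ has $U\subseteq X$.
\end{lemma}

\begin{proof}
Define
\[
\opt_X(G)=\min_{Y\subseteq X}\big(\opt(G[Y])+|E_G(Y,V(G)\setminus Y)|+\tau(G-Y)\big).
\]
This is at least $\opt(G)$, with equality if some optimal solution has $U\subseteq X$. The
hypotheses give $\opt_X(G)=\opt_X(G')$. So it suffices to show that a canonical solution $H$ for
$G'$ has $U\subseteq X$.

A leaf of $G'$ in a cluster has at most one kept edge and at least one added edge. Isolating it
would shrink $U$ at no extra cost, so all leaves lie in $T$. Now let $W=U\setminus X$. Remove from
$H$ the edges at $W$ that are added, lie in $F$, or go to $X$, and restore the edges from $W$ to its
new leaves. The cost does not increase. The set $W$ and these leaves now form triangle-free
components. Since $H$ is canonical, $W=\emptyset$.
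\end{proof}

\section{Reduction Rules}\label{sec:rules}

A \emph{block} is a complete multipartite graph $M$ on a set $C\subseteq V(G)$; in the deletion
problem it must be a subgraph of $G$. Its \emph{defects} are the edges of $G$ leaving $C$ and the
pairs in $E(G[C])\Delta E(M)$. Let $c(M)$ be their number. A vertex of $C$ is \emph{clean} if it is
incident with no defect.

\begin{lemma}\label{lem:irrelevant}
Given a block $M$ on $C$ with $|C|>14c(M)$, we can find in polynomial time a vertex $x$ with
$\opt(G-x)=\opt(G)$.
\end{lemma}

\begin{proof}
We always have $\opt(G-x)\le\opt(G)$. Let $c=c(M)$. If $c=0$, then $C$ is a union of paw-free
components and any $x\in C$ works, so assume $c\ge1$. We will choose a clean vertex $x$ and extend an
optimal solution $H$ for $G-x$ to $G$ at no cost. We use two observations.

First, at most $c$ edits of $H$ are incident with $C'=C\setminus\{x\}$. Otherwise the disjoint union
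of $H-C'$ and $M-x$ would be cheaper. Second, suppose another clean vertex $x'$ in the part of $x$ is
incident with no edit. Then we are done by giving $x$ the neighborhood of $x'$, because no two
vertices of a paw have the same open neighborhood.

If some part has at least $4c+2$ vertices, let $x$ be a clean vertex of it. The part has at least
$2c+1$ other clean vertices, and the two observations finish the proof.

Otherwise all parts have size at most $5c$. Let $c_P$ count the defects incident with the part $P$.
As $\sum_Pc_P\le2c$, some part has $|P|>5c_P$. Let $x$ be a clean vertex of this part. The graph
$M-x$ has at least three parts, and $q\ge9c$ of its vertices lie outside a largest part.

We claim that $C'$ is a cluster of $H$. Regard $M-x$ as having no edges leaving $C'$. Then $H$ and
$M-x$ differ on at most $2c$ pairs incident with $C'$. Every cut of $M-x$ has at least $q/2>2c$
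edges, since either one side lies within a part or every vertex has a neighbor across the cut. So
$H[C']$ is connected. Let $z$ lie in a smallest part of $M-x$. Its neighborhood in $M-x$ induces a
graph with vertex cover number at least $q/2$, which thus has a matching with at least $q/4>2c$
edges. One of the edge-disjoint triangles formed by $z$ and this matching survives in $H$. Hence
$C'$ lies in a cluster. A further vertex of that cluster would be adjacent in $H$ to an end of every
matching edge present in $H$. Each matching edge would then account for its own pair on which $H$
and $M-x$ differ, which is impossible. This proves the claim.

If $P=\{x\}$, we add $x$ to the cluster as a new part. Otherwise $|P|\ge4c_P+2$. We could make
$P\setminus\{x\}$ a separate part of the cluster, so by optimality at most $c_P$ edits of $H$ are
incident with it. It contains at least $2c_P+1$ clean vertices, and the second observation applies.
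\end{proof}

To find suitable blocks, we define one candidate $M_a$ for each vertex $a$. Let $Q=N(a)$ and
\[
P_a=\{x\notin Q:\ |N(x)\Delta Q|\le|N(x)\cap Q|\}.
\]
For deletion we also require $Q\subseteq N(x)$. The block $M_a$ has vertex set $P_a\cup Q$, and $P_a$
is one of its parts. We partition $Q$ so that the number of defects inside $Q$ is at most four times
the minimum possible. For editing, this is \textsc{Cluster Editing} in the complement of $G[Q]$,
which has a deterministic polynomial-time $4$-approximation~\cite{CGW05}. For deletion, the
components of that complement form an optimal partition.

\begin{rrule}\label{rule:block}
If some $M_a$ has more than $14c(M_a)$ vertices, delete the vertex given by
Lemma~\ref{lem:irrelevant}.
\end{rrule}

\begin{lemma}\label{lem:blocks}
If Rule~\ref{rule:block} does not apply, then every block $M$ has at most $58c(M)$ vertices. In
particular, in a solution of cost at most $k$, every cluster has at most $58k$ vertices and
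$|U|\le116k$.
\end{lemma}

\begin{proof}
Suppose that $M$ is a block on $C$ with $|C|>58c(M)$. Take a clean vertex $a$, in a part $P$, so that
$Q=N(a)=C\setminus P$. The number of defects of $M_a$ not inside $Q$ is at most
\[
\sum_{x\in P_a}|N(x)\Delta Q|+\sum_{x\notin P_a\cup Q}|N(x)\cap Q|.
\]
A vertex $x\in P$ contributes at most $|N(x)\Delta Q|$, and a vertex $x\notin C$ at most
$|N(x)\cap Q|$. In both cases this is at most the number of defects of $M$ at $x$. So the sum is at
most twice the number of defects of $M$ not inside $Q$, and $c(M_a)\le4c(M)$. All clean vertices of
$M$ belong to $M_a$. Thus $M_a$ has more than $56c(M)\ge14c(M_a)$ vertices, and the rule applies.

For the last assertion, note that a cluster induces a block whose defects are the edits incident
with it.
\end{proof}

\begin{rrule}\label{rule:book}
If Rule~\ref{rule:block} does not apply and an edge lies in more than $59k$ triangles, delete the
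edge and decrease $k$ by one. If $k$ becomes negative, answer \emph{no}.
\end{rrule}

\begin{proof}[Proof of Safeness]
A solution of cost at most $k$ that keeps the edge also keeps more than $58k$ of these triangles. They
lie in one cluster, contradicting Lemma~\ref{lem:blocks}.
\end{proof}

We call an edge of $G$ a \emph{triangle edge} if it lies in a triangle of $G$, and \emph{free}
otherwise.

\begin{lemma}\label{lem:tedges}
A \emph{yes}-instance to which neither rule applies has at most $3541k^2$ triangle edges.
\end{lemma}

\begin{proof}
Fix a solution of cost at most $k$. At most $59k^2$ triangles of $G$ contain a deleted edge, and all
others lie inside clusters. So there are at most $3\cdot59k^2+116k\cdot58k/2$ triangle edges.
\end{proof}

\section{Bounding the Number of Edges}\label{sec:edges}

In the editing problem a cluster may contain free edges. We first show that a constant fraction of
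its edges are nevertheless triangle edges.

\begin{lemma}\label{lem:dense}
Let $C$ be a cluster of a canonical solution $H$, and let $K$ be the graph of kept edges on $C$. At
least $e_H(C)/200$ edges lie in triangles of $K$.
\end{lemma}

\begin{proof}
Let $A$ be the set of added edges in $C$, and let $B$ be the set of edges in triangles of $K$. We have
$|A|<\tau(K)$, as otherwise $C$ could be made triangle-free at no extra cost. Let $P$ be a largest
part and $Q=C\setminus P$. Put $p=|P|$, $q=|Q|$, $n=p+q$ and $m=e_H(C)$, so that $nq/2\le m\le nq$.
Both $B$ and $E(K[Q])$ meet all triangles of $K$, so both are larger than $A$.

Suppose that $|B|<m/200$. Then $Z=A\cup B$ has fewer than $m/100$ edges. The graph $H[C]-Z$ is
triangle-free, so $0.99m<n^2/4$ by Mantel's theorem. This forces $p>n/3$, and hence $|Z|<0.03pq$.

Let $Q_0$ consist of the vertices of $Q$ joined to $P$ by at least $p/2$ edges of $Z$. Then
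$|Q_0|<0.06q$. Any two vertices of $Q\setminus Q_0$ have a common neighbor in $H[C]-Z$, so they are not
adjacent in $K$. Therefore
\[
e_H(Q)\le|A|+e_K(Q)<2e_K(Q)\le2|Q_0|q<0.12q^2.
\]
Let $P'$ be a largest part within $Q$, and let $O=Q\setminus P'$. Since $e_H(Q)\ge q|O|/2$, we get
$|O|<q/4$. Consequently $|O|<|P'|/3$ and $|Z|<|P||P'|/9$.

For $w\in O$, all pairs between $N_K(w)\cap P$ and $N_K(w)\cap P'$ lie in $Z$. So there is
$P_w\in\{P,P'\}$ with $|N_K(w)\cap P_w|\le|P_w|/3$. Delete from $K$ the edges between $w$ and
$P_w\cup O$. There are at most $2|P_w|/3$ of them, while $A$ has at least $2|P_w|/3$ edges between $w$
and $P_w$. Doing this for every $w\in O$ makes $K$ bipartite. Thus $\tau(K)\le|A|$, a contradiction.
\end{proof}

Let $G$ have $m_t$ triangle edges, of which $t(v)$ are incident with $v$. We grow a set $X$, initially
empty, and write $R=V(G)\setminus X$. In this section, $e(A,B)$ counts the \emph{free} edges between
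disjoint sets $A$ and $B$, and $d_R(v)$ counts the free edges from $v$ to $R$. Put $\eps=10^{-4}$ and
$\lambda=10^7$. A vertex $u\in V(G)$ is \emph{light} if $d_R(u)\le\lambda t(u)$. Let $\ell(v)$ be the
current number of light vertices in $N_G(v)$. As long as some nonempty $W\subseteq R$ satisfies
\begin{equation}\label{eq:move}
e(W,R\setminus W)+\eps\, d_R(W)\le e(W,X)+2t(W)+2\ell(W),
\end{equation}
we move $W$ to $X$. The difference of the two sides is a cut function plus a sum of vertex weights. A
minimum cut computation minimizes it over the sets containing any prescribed vertex, so the process
takes polynomial time.

\begin{lemma}\label{lem:volume}
At the end, $\bigO{m_t}$ edges are incident with $X$, and every canonical solution has $U\subseteq X$.
\end{lemma}

\begin{proof}
When $u$ first becomes light, it has at most $(\lambda+1)t(u)$ neighbors in $R$. So the terms
$2t(W)+2\ell(W)$ sum to $\bigO{m_t}$ over all moves. The differences $e(W,R\setminus W)-e(W,X)$ sum to
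the final value of $e(X,R)$, which is nonnegative. Hence the terms $d_R(W)$ sum to $\bigO{m_t}$. They
count every free edge incident with $X$, which proves the first assertion.

Let $H$ be canonical. Call a cluster $C$ \emph{leaky} if $d_R(C)>25000\,e_H(C)$. We claim that if $x$
lies in a cluster $C$ that is not leaky, then the number $z$ of light vertices in $N_H(x)$ is at least
$\deg_H(x)/800$. Define $P,Q,n,q,m$ as in Lemma~\ref{lem:dense}. The vertices of $C$ that are not light
are incident with at most $d_R(C)/\lambda\le m/400$ triangle edges. By Lemma~\ref{lem:dense}, at least
$m/400\ge nq/800$ edges of $H[C]$ have two light ends. If $x\in P$, each such edge has an end in
$N_H(x)=Q$, so $zn\ge nq/800$. If $x\in Q$, each joins a vertex of $Q$ to a light vertex of $N_H(x)$, so
$zq\ge nq/800$. The claim follows in both cases.

Let $Y$ be the union of the leaky clusters, and let $W=(U\setminus Y)\cap R$. Remove from $H$ all edges
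incident with $W\cup Y$, and then insert all free edges inside $T\cup W\cup Y$. Free edges create no
triangle there, so the result $H'$ is a solution whose clusters lie in $U\setminus(W\cup Y)$. We show
that $\cost(H')\le\cost(H)$. This forces $W\cup Y=\emptyset$ and proves the lemma.

Let $a$ count the added edges at $W$, let $b$ count the free edges of $H$ between $W$ and $X$, and let
$h=\deg_H(W)$. Let $r$ and $r'$ count the free edges missing from $H$ that join $W$ to $R$ and $Y$ to
$R$, respectively. All these missing edges are inserted, since $R\subseteq T\cup W\cup Y$. So
\begin{equation}\label{eq:gain1}
\cost(H)-\cost(H')\ge(1-\eps)r+\eps r'+a-b-t(W)-e_H(Y).
\end{equation}
We have $2r'\ge d_R(Y)-2e_H(Y)$, so $\eps r'\ge e_H(Y)$. Since the process has stopped,
\[
(1+\eps)r+\eps h\ \ge\ e(W,R\setminus W)+\eps\,d_R(W)\ \ge\ b+2t(W)+2\ell(W).
\]
Multiplying by $1-2\eps$ and using $b\le h$ gives $(1-\eps)r\ge b+t(W)+\ell(W)-3\eps h$. By the claim,
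$h\le800(\ell(W)+2a)$, so $3\eps h\le\ell(W)+a$. Thus the right side of~\eqref{eq:gain1} is
nonnegative.
\end{proof}

\begin{lemma}\label{lem:edges}
From a graph $G$ with $m_t$ triangle edges we can compute in polynomial time a graph $G'$ with
$\bigO{m_t}$ vertices and edges such that $\opt(G')=\opt(G)$.
\end{lemma}

\begin{proof}
Take $X$ from Lemma~\ref{lem:volume}. Let $F$ be the set of triangle edges, and let $G_0$ be the spanning
subgraph formed by $F$ and the edges incident with $X$. Apply Lemma~\ref{lem:pin} and discard the isolated
vertices.
\end{proof}

\section{Bounding the Number of Vertices}\label{sec:vertices}

Throughout this section, $k\ge1$ and Rule~\ref{rule:block} does not apply to $G$.

\begin{lemma}\label{lem:lp}
In polynomial time we can either conclude that $\opt(G)>k$, or find $X_0\subseteq V(G)$ and
$F\subseteq E(G)$ of size $\bigO{k}$ such that $F$ contains all edges leaving $X_0$ and meets every
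triangle not contained in $X_0$.
\end{lemma}

\begin{proof}
Minimize $\sum_ex_e+\sum_vy_v$ over nonnegative reals, subject to $|y_u-y_v|\le x_{uv}$ for every edge
$uv$, and $x_{uv}+x_{vw}+x_{wu}+y_u\ge1$ for every ordered triangle $uvw$. A solution of cost at most $k$
gives a feasible point, namely the indicators of its deleted edges and of $U$. By
Lemma~\ref{lem:blocks}, we may therefore assume that the optimum is at most $117k$.

By averaging, there is $\theta\in[1/4,1/2]$ such that at most $4\sum_ex_e$ edges leave
$X_0=\{v:y_v\ge\theta\}$. Let $F$ consist of these edges and of all edges with $x_e\ge1/6$. A triangle with
a vertex outside $X_0$ has $x$-weight more than $1/2$, so it meets $F$.
\end{proof}

Let $s=\lceil\sqrt k\,\rceil$, and start with $F'=F$. While there is a triangle $abw$ such that $ab\in F$
has been used fewer than $s$ times and $aw,bw\notin F'$, we use $ab$ and add $aw$ and $bw$ to $F'$. At the
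end $|F'|=\bigO{k^{3/2}}$. An edge used $s$ times is \emph{saturated}, and an edge of $G$ outside $F'$ is
\emph{plain}. We record two facts.
\begin{enumerate}
\item[(A)] If $abw$ is a triangle of $G$ with $w\notin X_0$ and with $aw,bw$ plain, then $ab$ is saturated.
\item[(B)] If $H$ is a solution of cost at most $k$, then $H[T]$ has at most $s$ saturated edges.
\end{enumerate}
For (B), each of the $s$ triangles chosen for such an edge loses one of its two other edges. These lost
edges are all distinct, and $k/s\le s$.

In this section, $e(A,B)$ and $d_R(v)$ count \emph{plain} edges. We grow three sets, starting from
$X=X_0$, $S=V(F)$ and $Z=\emptyset$. Write $R=V(G)\setminus X$ and $I=R\setminus S$. Let $f(v)$ be the
number of edges of $F'$ at $v$. Put $\omega(v)=f(v)+s$ if $v\in S$, and $\omega(v)=f(v)$ otherwise. An edge
is \emph{live} if its ends have a common neighbor in $I$. By Lemma~\ref{lem:lp}, every live edge belongs to
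$F$. We perform the following steps until none of them changes anything.
\begin{enumerate}
\item If $u\in S$ and $d_R(u)\le4\omega(u)$, add $N_G(u)\cap R$ to $Z$.
\item If $B$ is a set of live edges and fewer than $3|B|$ vertices of $I$ form a triangle with an edge of
$B$, add these vertices to $S$.
\item If $W\subseteq R$ and $e(W,R\setminus W)+|W|/120\le e(W,X)+4\omega(W)+|W\cap Z|$, move $W$ to $X$.
\end{enumerate}
This takes polynomial time, using bipartite matching for Step~2 and minimum cuts for Step~3. After Step~2
the edges of $B$ are never live again. So $|S|\le5|F|$, and $\omega(V(G))=\bigO{k^{3/2}}$. Step~1 adds at
most $5\omega(u)$ vertices for each $u$ overall, so $|Z|=\bigO{k^{3/2}}$. No plain edge leaves $X_0$, and
summing the inequalities of Step~3 gives
\begin{equation}\label{eq:small}
e(X,R)+|X\setminus X_0|/120\le4\omega(V(G))+|Z|=\bigO{k^{3/2}}.
\end{equation}
At the end, Hall's theorem assigns to each live edge three \emph{private} vertices of $I$ that form
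triangles with it, with no vertex assigned twice.

\begin{lemma}\label{lem:inside}
Every canonical solution $H$ of cost at most $k$ has $U\subseteq X$.
\end{lemma}

\begin{proof}
Suppose that $W=U\cap R$ is nonempty. Call a cluster \emph{special} if it contains a vertex
$x\in I\setminus Z$ incident with no added edge. In each special cluster fix such an $x$, let $P$ be its
part, and let $Q$ be the rest of the cluster. Then $Q\subseteq N_G(x)$. Hence $Q$ avoids $X_0$, and every
edge of $G[Q]$ belongs to $F$. Let $P^*$ and $Q^*$ be the unions of these sets $P$ and $Q$, and put
\[
W_2=(P^*\cup Q^*)\cap R,\qquad W_1=W\setminus W_2,\qquad Y=Q^*\cap X.
\]

\emph{The exchange.} Remove from $H$ all edges incident with $W\cup P^*\cup Q^*$, except the kept edges
between $P^*\cap X$ and $Q^*$. Then insert all plain edges joining $W\cup Q^*$ to $R$. Call the result
$H'$. No edge of $H'$ leaves $T'=T\cup W\cup P^*\cup Q^*$, and $H'-T'=H-T'$ is paw-free.

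A vertex of $P^*\cap X$ is in no triangle of $H'$, because its neighbors lie in one set $Q$, which is
independent in $H'$. So every triangle of $H'[T']$ has a vertex in $W\cup Q^*$, and its two edges at that
vertex are plain. By (A), its third edge is saturated, and therefore belongs to $H[T]$. Before destroying
these triangles, we prove that
\begin{equation}\label{eq:gain2}
|E(G)\Delta E(H)|-|E(G)\Delta E(H')|\ \ge\ s\,|(W\cup Y)\cap S|+|W_1|/3.
\end{equation}

\emph{Proof of~\eqref{eq:gain2}.} A kept edge missing from $H'$ is a plain edge between $W_1$ and $X$, an
edge of $F'$ at $W$, or an edge of $F$ inside $Y$. So the number of new edits is at most
\begin{equation}\label{eq:loss}
e(W_1,X)+f(W)+f(Y\cap S).
\end{equation}
Let $r_1=e(W_1,R\setminus W)$, $r_2=e(W_2,R\setminus W_2)$ and $r_3=e(Y,R\setminus W_2)$. Let $r_4$ count
the plain edges inside $W_2$ that are missing from $H$, and let $a_i$ count the added edges at $W_i$. These
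six numbers count disjoint sets of edits of $H$, all of which are undone in $H'$. Put $y=e(W_2,X)$.

Since Step~3 changes nothing, the reverse of its inequality holds for both $W_1$ and $W$. Averaging the
two gives
\[
r_1+\frac{r_2}{2}+\frac{|W_1|}{120}+\frac{|W_2|}{240}\ \ge\ e(W_1,X)+\frac y2+2\omega(W)+|W_1\cap Z|.
\]
Applying Lemma~\ref{lem:blocks} to the blocks $H[C\cap R]$, for all special clusters $C$, gives
\[
|W_2|\le58\,\big(r_2+2r_4+y+f(W_2)+a_2\big).
\]
Together, these two inequalities yield
\[
r_1+r_2+r_4+a_2\ \ge\ e(W_1,X)+\frac y4+\frac74\,\omega(W)+|W_1\cap Z|-\frac{|W_1|}{120}.
\]
Each $u\in Y\cap S$ has a neighbor in $R\setminus Z$, so $d_R(u)>4\omega(u)$ by Step~1. As
$d_R(Y)\le r_3+y$, we get $r_3+y/4\ge\omega(Y\cap S)$. Each vertex of $W_1$ lies in $S\cup Z$ or is incident
with an added edge, so $\omega(W)/2+|W_1\cap Z|+a_1\ge|W_1|/2$. Therefore
\[
r_1+r_2+r_3+r_4+a_1+a_2\ \ge\ e(W_1,X)+\omega(W)+\omega(Y\cap S)+|W_1|/3.
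\]
Subtracting~\eqref{eq:loss} proves~\eqref{eq:gain2}.

\emph{Destroying the triangles.} If $W\cup Y$ meets $S$, delete from $H'$ all saturated edges of $H[T]$. This
makes $T'$ triangle-free and costs at most $s$, by (B).

Now suppose that $W\cup Y$ avoids $S$. Then no cluster is special. Indeed, its set $Q\subseteq W\cup Y$ would
contain a kept edge by Lemma~\ref{lem:dense}, and that edge would lie in $F$. So $W=W_1\subseteq I$. Delete from
$H'$ all live edges of $H[T]$, and insert all edges of $G$ joining $I\cap T$ to $T$. No live edge remains in
$T'=T\cup W$, so no triangle there meets $I$. A triangle there that avoids $I$ would lie in $H[T]$. Thus $T'$ is
triangle-free.

Consider a live edge $ab$ that we deleted. If one of its private vertices $z$ lies in $T$, then $za$ or $zb$ was
missing from both $H$ and $H'$. Its insertion pays for $ab$, and for no other edge. Otherwise all three private
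vertices lie in $W$, which happens for at most $|W_1|/3$ edges. So this repair costs at most $|W_1|/3$.

In both cases, \eqref{eq:gain2} shows that we obtain a solution of cost at most $\cost(H)$ whose clusters lie in
$U\setminus W$. This contradicts the choice of $H$.
\end{proof}

\begin{lemma}\label{lem:vertices}
In polynomial time we can either conclude that $\opt(G)>k$, or compute an equivalent instance $(G',k)$ with
$\bigO{k^{3/2}}$ vertices, where $G'$ is a subgraph of $G$ with leaves attached.
\end{lemma}

\begin{proof}
Let $G_0$ be induced by $X\cup N_G(X)\cup S$ and the private vertices. By~\eqref{eq:small} and the bound on $|F'|$,
it has $\bigO{k^{3/2}}$ vertices, and $\bigO{k^{3/2}}$ edges leave $X$.

We check that $\tau(G-Y)\le\tau(G_0-Y)$ for $Y\subseteq X$; the reverse inequality is clear. Let $D$ be a set of
edges meeting all triangles of $G_0-Y$. Remove from $D$ the edges incident with $I$, and add all live edges of
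$G-Y$. The size does not grow: for each live edge of $G-Y$ outside $D$, the set $D$ contained an edge from one of
its ends to one of its private vertices. The new set meets all triangles of $G-Y$, since those with a vertex in
$I$ contain a live edge, and the others lie in $X\cup S$.

Apply Lemma~\ref{lem:pin} to $G_0$, $X$ and $F$. This adds $\bigO{k^{3/2}}$ leaves. We have $\opt(G)\le\opt(G')$,
and Lemma~\ref{lem:inside} gives equality whenever $\opt(G)\le k$.
\end{proof}

\section{Main Result}

\begin{theorem}\label{th:main}
\pawedit\ and \pawdel\ have kernels with $\bigO{k^{3/2}}$ vertices, $\bigO{k^2}$ edges, and parameter at most $k$.
\end{theorem}

\begin{proof}
Apply Rules~\ref{rule:block} and~\ref{rule:book} exhaustively. If $k=0$, solve the instance directly. If more than
$3541k^2$ triangle edges remain, answer \emph{no}, by Lemma~\ref{lem:tedges}. Otherwise Lemma~\ref{lem:edges} gives an
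equivalent instance with $\bigO{k^2}$ edges. Apply Rule~\ref{rule:block} exhaustively once more, which only deletes
vertices, and then apply Lemma~\ref{lem:vertices}. The result has $\bigO{k^{3/2}}$ vertices, and its new leaves
contribute $\bigO{k^{3/2}}$ edges.
\end{proof}

\section{An Almost Linear Number of Vertices}

We now allow the parameter to grow. Three reductions lead from the kernel above to \textsc{Vertex Cover}, then to
the problem of computing $\tau$, and back to our problem.

The first uses the following form of Cook's theorem, due to Gurevich and Shelah~\cite{GS89} together with
Schnorr~\cite{Sch78}. If a nondeterministic random access machine accepts a language in time $n\log^{\bigO{1}}n$,
then the language reduces in polynomial time to \textsc{Sat} with formulas of length $n\log^{\bigO{1}}n$. The
standard reductions from \textsc{Sat} to \textsc{Vertex Cover} in graphs of maximum degree three~\cite{GJS76} have
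linear size.

\begin{lemma}\label{lem:verify}
An instance $(G,k)$ of either problem reduces in polynomial time to \textsc{Vertex Cover} in a graph of maximum
degree three with $k^2\log^{\bigO{1}}k$ vertices.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:main}, and then both rules exhaustively. Compute the number $N$ of triangles of $G$. We
describe a nondeterministic machine whose input is $(G,k,N)$, padded to length at least $k^2$. It guesses
\begin{itemize}
\item at most $k$ permitted edits, defining a graph $H$;
\item a set $U$ of at most $116k$ vertices, divided into classes, each divided into parts;
\item a list of at most $59k^2$ triangles of $G$.
\end{itemize}
It checks that each class induces in $H$ the complete multipartite graph with the guessed parts, that no edge of $H$
leaves a class, and that all added edges lie inside $U$. It also checks that the list consists of distinct triangles
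of $G$, each containing a deleted edge.

Next it computes the number $N'$ of triangles of $H[U]$ without an added edge. The total number of triangles of $H[U]$
follows from the part sizes, and those with an added edge are found by trying at most $116k^2$ pairs of an added edge
and a vertex. The machine accepts if $N'$ plus the length of the list equals $N$. All of this takes $\bigO{|G|+k^2}$
arithmetic and dictionary operations.

If the machine accepts, then every triangle of $G$ has lost an edge or lies in $U$. So $H-U$ is triangle-free and $H$
is paw-free. Conversely, an optimal solution of cost at most $k$ gives an accepting guess, by Lemma~\ref{lem:blocks}
and Rule~\ref{rule:book}. The input length is $\bigO{k^2\log k}$ in terms of the original parameter, so the cited
reductions complete the proof.
\end{proof}

For the second reduction we recall the routing argument behind Bene\v{s} networks~\cite{Ben65}.

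\begin{lemma}\label{lem:route}
Every permutation $\pi$ of $\Gamma^d$, where $\Gamma$ is finite, is a product of $2d-1$ permutations that alter only
the coordinates $1,2,\dots,d,\dots,2,1$, respectively. They can be found in time polynomial in $|\Gamma|^d$ and $d$.
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. Otherwise take two copies of $\Gamma^{d-1}$. For every $a\in\Gamma^d$, join the last $d-1$
coordinates of $a$ in the first copy to those of $\pi(a)$ in the second. This bipartite multigraph is
$|\Gamma|$-regular, so by K\H{o}nig's theorem it has a proper edge coloring by $\Gamma$. Replace the first coordinate
of each $a$ by its color, route the other coordinates within each color class by induction, and finally correct the
first coordinate.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $J$ be a graph of maximum degree three with $m\ge2$ vertices. In polynomial time we can construct a graph $G_1$
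with $\sqrt m\cdot2^{\bigO{\sqrt{\log m}}}$ vertices, a proper coloring of $G_1$ with $\bigO{\sqrt{\log m}}$ colors, and
an integer $\kappa=\bigO{m\sqrt{\log m}}$, such that $\tau(G_1)=\vc(J)+\kappa$.
\end{lemma}

\begin{proof}
Let $d=\lceil\sqrt{\log_2m}\,\rceil$, $r=\lceil m^{1/(2d)}\rceil$ and $\Sigma=([r]^2)^d$. Identify $V(J)$ with a subset
of $\Sigma$. View each $a\in\Sigma$ as a pair of vectors $x_a,y_a\in[r]^d$, and define
\[
f_i(a)=\big(x_a+iy_a,\ \|y_a\|^2\big)\qquad(i=0,1,2).
\]
Any two of these three values determine $a$. Moreover,
\begin{equation}\label{eq:behrend}
f_0(a)=f_0(b),\quad f_1(b)=f_1(c),\quad f_2(c)=f_2(a)\quad\Longrightarrow\quad a=b=c.
\end{equation}
Indeed, the hypotheses give $y_b+y_c=2y_a$ for three vectors of equal Euclidean norm. These vectors must coincide, and
then so do $x_a,x_b,x_c$.

Partition $E(J)$ greedily into five matchings. Fix one of them, and let $\pi$ be the involution of $\Sigma$ that swaps
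the ends of its edges. Put $L=2d+1$. By Lemma~\ref{lem:route} there are permutations $\pi_0,\dots,\pi_{L+1}$ with
$\pi_0=\pi_1=\mathrm{id}$ and $\pi_L=\pi_{L+1}=\pi$, such that $\pi_j(a)$ and $\pi_{j+1}(a)$ agree outside one coordinate
that depends only on $j$. For $0\le h\le3L+1$, write $h=3j+i$ with $i\in\{0,1,2\}$, and set
\[
g_h(a)=\big(f_i(\pi_j(a)),\ f_i(\pi_{j+1}(a))\big).
\]
Each $g_h$ takes at most $(3r)^{d+1}(dr^2)^2=\sqrt m\cdot2^{\bigO{\sqrt{\log m}}}$ values. Any three consecutive maps
$g_h$ determine, in some order, the maps $f_0\circ\pi_j$, $f_1\circ\pi_j$ and $f_2\circ\pi_j$ for one common $j$.

For $h<3L$ create a layer $V_h$ with one vertex for each value of $g_h$. Since $g_{3L}=g_0\circ\pi$ and
$g_{3L+1}=g_1\circ\pi$, we can set $V_{3L}=V_0$ and $V_{3L+1}=V_1$. The layers thus form a cycle of length $3L\ge9$. The
five matchings share $V_0$ and $V_1$, and each has its own copies of the other layers.

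For every $a\in V(J)$ add the edge $e_a=g_0(a)g_1(a)$. For every edge of each matching, choose one end $a$, and add the
$3L$ triangles
\[
g_h(a)\,g_{h+1}(a)\,g_{h+2}(a)\qquad(0\le h<3L)
\]
in the layers of that matching. This defines $G_1$, and the layers form a proper coloring.

There are no other triangles. Indeed, a triangle must lie in three consecutive layers $V_h,V_{h+1},V_{h+2}$ of one
cycle. Each of its edges is the image of an element of $\Sigma$ under the two corresponding maps.
By~\eqref{eq:behrend}, the three elements coincide. The edge between $V_h$ and $V_{h+2}$ shows that this element is a
chosen end.

Different elements give different edges between any two layers. So each edge $ab$ of $J$ has become a chain of $3L$
triangles from $e_a$ to $e_b$, and different chains share no edges other than their ends. In each triangle, the edge
between $V_h$ and $V_{h+2}$ lies in no other triangle, so it need never be deleted. Hence $\tau(G_1)$ is the vertex cover
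number of the graph obtained from $J$ by replacing every edge with a path of length $3L$. Subdividing an edge twice
raises the vertex cover number by one, and $3L$ is odd. So we can take $\kappa=|E(J)|(3L-1)/2$.
\end{proof}

\begin{lemma}\label{lem:guard}
Given an $n$-vertex graph $G_1$ properly colored with $\chi$ colors, we can construct in polynomial time a graph $G_2$
with $(101\chi+1)n$ vertices and $\opt(G_2)=\tau(G_1)$.
\end{lemma}

\begin{proof}
For each color class, add $101n$ new vertices adjacent to exactly that class. The new edges are free, so
$\opt(G_2)\le\tau(G_2)=\tau(G_1)$.

Let $H$ be a canonical solution for $G_2$, and let $u=|U\cap V(G_1)|$. At most $nu/2$ triangle edges lie inside $U$, so
$e_H(U)\le100nu$ by Lemma~\ref{lem:dense}. Hence $H$ deletes at least $nu$ of the $101nu$ new edges at $U\cap V(G_1)$.
Remove from $H$ all edges at $U$, and then insert all new edges. The result is triangle-free. It costs no more than $H$,
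because at most $nu$ edges of $G_1$ were lost. So $U=\emptyset$, and $\cost(H)\ge\tau(G_2)$.
\end{proof}

\begin{theorem}\label{th:linear}
\pawedit\ and \pawdel\ have kernels with $k\cdot2^{\bigO{\sqrt{\log k}}}$ vertices and parameter $k^2\log^{\bigO{1}}k$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:verify} gives an equivalent \textsc{Vertex Cover} instance $(J,b)$ with $m=k^2\log^{\bigO{1}}k$ vertices
and $b\le m$. Apply Lemma~\ref{lem:pack} to $J$, apply Lemma~\ref{lem:guard} to the result, and output $(G_2,b+\kappa)$.
\end{proof}

\section{Lower Bounds}

Dell and van Melkebeek~\cite{DvM14} proved the following for every $\eps>0$. Unless \collapse, no polynomial-time
algorithm maps $n$-vertex instances of \textsc{Vertex Cover} to equivalent instances, of any problem, with
$\bigO{n^{2-\eps}}$ bits.

\begin{theorem}\label{th:lower}
Let $\eps>0$. Unless \collapse, neither \pawedit\ nor \pawdel\ can be compressed in polynomial time to $\bigO{k^{2-\eps}}$
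bits. In particular, neither has a kernel with $\bigO{k^{2-\eps}}$ edges or with $\bigO{k^{1-\eps}}$ vertices.
\end{theorem}

\begin{proof}
Let $(J,b)$ be an instance of \textsc{Vertex Cover} with $n$ vertices and $b\le n$. Build $J'$ from a path $v'z_vv''$ for
every vertex $v$, together with the edges $u'v''$ and $v'u''$ for every edge $uv$. This graph is triangle-free, and its three
kinds of vertices form a proper coloring.

An independent set of $J'$ contains two vertices of the path of $v$ only by containing $v'$ and $v''$, and the vertices $v$
for which this happens are independent in $J$. Conversely, given an independent set of $J$, we may take $v',v''$ for its
members and $z_v$ for all other vertices. So $\alpha(J')=n+\alpha(J)$, that is, $\vc(J')=n+\vc(J)$.

Let $G_1$ be $J'$ plus a universal vertex. The triangles of $G_1$ correspond to the edges of $J'$, and each such edge lies in
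only one triangle. Thus $\tau(G_1)=\vc(J')$. By Lemma~\ref{lem:guard}, $(J,b)$ is equivalent to $(G_2,n+b)$, whose parameter is
at most $2n$. This proves the first assertion.

For the second, discard isolated vertices and cap the parameter at the number of edges. An instance with $m$ edges then takes
$\bigO{m\log m}$ bits, and an instance with $N$ vertices takes $\bigO{N^2}$ bits.
\end{proof}

\section{Conclusion}

Unless \collapse, the optimal kernel exponents for \pawedit\ and \pawdel\ are $2$ for edges and $1$ for vertices. It remains
open whether $\bigO{k}$ vertices suffice, and whether the exponent $3/2$ can be lowered without increasing the parameter. In our
proof that exponent comes from fact (B): setting aside $s$ triangles for each edge of $F$ leaves up to $k/s$ saturated edges to
pay for. A more local way to pay for them would be a natural next step.

\end{document}
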